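\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\PT}{\mathsf{P}(\theta)}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}\par\smallskip\noindent}

\begin{document}
\title{Classical-Quantum Arbitrarily Varying Wiretap Channel:\\
Non-Vanishing Errors and the Worst Memoryless Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the common randomness assisted secrecy capacity of every
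arbitrarily varying classical-quantum wiretap channel, with an arbitrary set
of states, for every tolerated error $\epsilon<1$ and leakage $\delta<1$.
For $\epsilon+\delta<1$ it lies between the worst one-letter private
information and the worst private capacity of the memoryless channels that the
jammer can produce. For classical outputs these bounds coincide. This gives a
single-letter formula and a strong converse for the general arbitrarily
varying wiretap channel. It also shows that the capacity is additive, which
disproves a conjecture of N\"otzel, Wiese, and Boche. For quantum outputs the
worst memoryless channel decides whether the capacity is positive, but it does
not give the value. We construct a channel with two states whose capacity is
$1/2$, whose memoryless channels all have private capacity at least $1$, and
for which the strong converse fails.
\end{abstract}

\tableofcontents

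\section{Introduction}

A communication system under attack has to withstand two opponents. A jammer
changes the channel from one use to the next, and the message must still
arrive. A wiretapper listens, and must learn nothing. The arbitrarily varying
classical-quantum wiretap channel $\{(W_t,V_t):t\in\theta\}$ describes both
attacks: the jammer picks the states $t$, the receiver holds the output of
$W_t$, and the wiretapper holds the output of $V_t$.

Boche, Cai, Deppe, and N\"otzel \cite[Theorem 2]{BCDN} found the secrecy
capacity of this channel when sender and receiver share randomness that is
hidden from the jammer but known to the wiretapper. For finite $\theta$, and
for vanishing error and leakage, it is
\begin{equation}\label{old}
C_s=\lim_{n\to\infty}\frac1n\max_p\Bigl(\inf_q\chi(p;W_q^{\otimes n})
-\max_{t^n}\chi(p;V_{t^n})\Bigr),
\end{equation}
where $p$ is an input ensemble and $W_q=\sum_tq(t)W_t$. This leaves three
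questions. What is the capacity when error and leakage need not vanish? Can
the limit be removed, at least for classical outputs? Is the capacity that of
the worst memoryless channel the jammer can produce, as it is without a
wiretapper?

In this paper we answer these questions. Theorem \ref{main} gives the capacity
$C(\epsilon,\delta)$ for every error $\epsilon<1$, every leakage $\delta<1$ in
trace distance, and every set $\theta$. The capacity in \eqref{old} is the
case $\epsilon=\delta=0$ with $\theta$ finite. When the outputs $Y$ and $Z$
are classical, we obtain for all $\epsilon+\delta<1$
\begin{equation}\label{single}
C(\epsilon,\delta)=\inf_{q,r}\ \max_{U\to X}
\Bigl(I(U;Y_q)-\sum_{t}r(t)\,I(U;Z_t)\Bigr).
\end{equation}
Here $q$ and $r$ are two separately chosen distributions on $\theta$, and
$Y_q$, $Z_t$ are the outputs of $W_q$, $V_t$ on input $X$. For quantum outputs
the analogous statement is false, even if the inner maximum is regularized
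(Theorem \ref{example}). For such outputs the formula of Theorem \ref{main}
remains a regularized one.

We first construct codes that are reliable for one prescribed set of state
distributions and secret for another. We then show that every code splits into
pieces of this kind. Formula \eqref{single} follows by a minimax argument. Its
objective is convex in $(q,r)$, and the common randomness lets the sender time
share between input distributions at positions which the jammer does not know.

\medskip
Arbitrarily varying channels, and their study by game theory, go back to
\cite{BBT}. The use of random permutations to pass from memoryless to
arbitrary state sequences is due to Ahlswede \cite{Ahl}. The secrecy capacity
of a classical memoryless wiretap channel was given in single-letter form in
\cite{CK}. The quantum case was treated in \cite{CWY,De}. There the one-letter
private information can be smaller than the capacity, even for classical
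inputs \cite{TBR}.

For the classical arbitrarily varying wiretap channel, a multi-letter formula
was proved in \cite{WNB}. Goldfeld, Cuff, and Permuter \cite{GCP} gave
single-letter lower and upper bounds and a capacity formula for state
sequences of a prescribed type. They describe a single-letter formula for the
unconstrained channel as an open problem, and to our knowledge it has remained
open; the recent paper \cite{BCCG} still refers to the regularized formula.
It was conjectured in \cite[Conjecture 1]{NWB} that two classical channels of
zero common randomness assisted secrecy capacity can have positive capacity
together. Corollary \ref{additive} disproves this. Further results on the
classical-quantum model with vanishing errors are in \cite{BCDN1,BCDN3}.

The strong converse for a single memoryless wiretap channel is due to
\cite{GW,TW} in the classical case. In the quantum case it was recently proved
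in \cite{BT,CHT}. These results imply the upper bound in Theorem
\ref{sandwich}, 1). They do not determine $C(\epsilon,\delta)$, because one
code has to be analyzed on several channels at the same time. For this purpose
we prove a quantum version of the information stabilization of Graves and Wong
\cite{GW}. It uses the smoothing map known from reverse hypercontractivity
\cite{LHV,BDR}, together with Lipschitz and variance estimates of the kind
developed for the quantum Wasserstein distance \cite{DMRS,DT}.

Our counterexample rests on the difference between parallel and antiparallel
spins \cite{GP}. It also uses the fact that transposing an output preserves
Holevo quantities while transposing a part of it does not. This fact is used
to super-activate the private capacity of memoryless quantum channels in
\cite{GHE}; see also \cite{ZW}.

\medskip
Section \ref{prelim} fixes the notation and the code concepts. Section
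\ref{direct} contains the coding theorem for prescribed sets of state
distributions. Section \ref{capacity} proves the main result. Section
\ref{worst} applies it to the comparison with the worst memoryless channel.

\section{Preliminaries}\label{prelim}

\subsection{Basic Notations}

Logarithms have base $2$, $h$ is the binary entropy, and $S$ is the von
Neumann entropy. All Hilbert spaces have finite dimension. For a set $\theta$
we write $\PT$ for the finitely supported probability distributions on
$\theta$. The \emph{type} of a sequence is its empirical distribution.

A classical-quantum channel $N$ on a finite set assigns a density operator
$N(x)$ to each element $x$. Let $\A$ be the finite input alphabet. A
\emph{$k$-letter ensemble} is a distribution $p$ on $\mathsf U\times\A^k$,
where $\mathsf U$ is some finite set. For a channel $N$ on $\A^k$ put
$(N\circ p)(u)=\sum_xp(x|u)N(x)$ and
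\[
\chi(p;N)=S\Bigl(\sum_up(u)(N\circ p)(u)\Bigr)
-\sum_up(u)S\bigl((N\circ p)(u)\bigr).
\]
We use five standard facts; see \cite{Wil} for background.

\begin{itemize}
\item[(F1)] For a state $\rho$ and a projector $\Pi$,
$\|\rho-\Pi\rho\Pi\|_1\le2\sqrt{1-\tr\rho\Pi}$. Hence, if two projectors
satisfy $\tr\rho\Pi\ge1-\xi$ and $\tr\rho\Lambda\ge1-\xi$, then
\[
\|\rho-\Lambda\Pi\rho\Pi\Lambda\|_1\le4\sqrt\xi,\qquad
\tr(\rho\Lambda\Pi\Lambda)\ge1-3\sqrt\xi .
\]
By concavity this also holds with expectations in the hypotheses and the
conclusions.
\item[(F2)] Let $0\le T_i\le I$, $\Sigma=\sum_iT_i$, $\lambda>0$, and
$T=\Sigma(\Sigma+\lambda I)^{-1}$. Then $T_i/(1+\lambda)\le T\le I$ and
$T\le\Sigma/\lambda$, since $x/(x+\lambda)$ is operator monotone.
\item[(F3)] For $0\le T\le I$ and $\Sigma\ge0$,
$I-(T+\Sigma)^{-1/2}T(T+\Sigma)^{-1/2}\le2(I-T)+4\Sigma$ \cite{HN}.
\item[(F4)] If two states on $AB$ satisfy $\|\rho-\sigma\|_1\le\tau\le1/2$,
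then their conditional entropies $S(A|B)$ differ by at most
$4\tau\log\dim A+2h(\tau)$ \cite{AF}.
\item[(F5)] Let $\theta_0$ be finite, let $t^n\in\theta_0^n$ have type $q$,
and let $\pi$ be a uniform permutation of the positions. Every $F\ge0$
satisfies $\E F(\pi t^n)\le(n+1)^{|\theta_0|}\sum_{s^n}q^n(s^n)F(s^n)$.
\end{itemize}

\subsection{Communication Scenarios and Code Concepts}

\begin{definition}
An \textbf{arbitrarily varying classical-quantum wiretap channel} is a family
$\{(W_t,V_t):t\in\theta\}$ of pairs of channels on $\A$. The nonempty set
$\theta$ is arbitrary. The outputs of all $W_t$ lie on one space $H$, those of
all $V_t$ on one space $H'$, and both dimensions are at most $d$. We write
$W_{t^n}=W_{t_1}\otimes\cdots\otimes W_{t_n}$, and likewise $V_{t^n}$. For
$q,r\in\PT$ put
\[
W_q(x)=\sum_tq(t)W_t(x),\qquad V^r(x)=\bigoplus_tr(t)V_t(x).
\]
Thus $V^r$ draws the state from $r$ and reveals it to the wiretapper.
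\end{definition}

\begin{definition}
An \textbf{$(n,J)$ code} $\C$ consists of a stochastic encoder $E(x|j)$ from
$\{1,\dots,J\}$ to $\A^n$ and a measurement $\{D_j\}$ on $H^{\otimes n}$. Let
$N$ be a channel on $\A^n$ and $\rho_j=\sum_xE(x|j)N(x)$. The error on the
receiver's channel and the leakage on the wiretapper's channel are
\[
P_e(\C,N)=1-\frac1J\sum_j\tr D_j\rho_j,\qquad
\Delta(\C,N)=\min_\sigma\frac1J\sum_j\frac12\|\rho_j-\sigma\|_1,
\]
where $\sigma$ is a state. A \textbf{common randomness assisted code} is a
random $(n,J)$ code that takes finitely many values.
\end{definition}

\begin{definition}
Let $\epsilon,\delta\in[0,1)$. A rate $R$ is
\textbf{$(\epsilon,\delta)$-achievable} if there are common randomness
assisted $(n,J_n)$ codes $\C_n$ with $\liminf\frac1n\log J_n\ge R$ and
\[
\limsup_{n\to\infty}\,\sup_{t^n}\E P_e(\C_n,W_{t^n})\le\epsilon,\qquad
\limsup_{n\to\infty}\,\sup_{t^n}\E\Delta(\C_n,V_{t^n})\le\delta .
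\]
The supremum of these rates is $C(\epsilon,\delta)$.
\end{definition}

\begin{remark}
The leakage is evaluated for each value of the code, so the wiretapper knows
the common randomness. The capacity $C_s$ of \cite{BCDN} is defined in the
same way with $\epsilon=0$, except that the expected Holevo quantity $\chi$
between the uniform message and the wiretapper's output must tend to zero.
Pinsker's inequality, and (F4) applied to the message register, give
\begin{equation}\label{compare}
\Delta^2\le\chi\le8(1+\log J)\sqrt\Delta .
\end{equation}
In \cite{BCDN} the common randomness is uniform. This is no restriction, since
we may approximate probabilities by rational numbers and repeat codes.
\end{remark}

\begin{definition}
For a $k$-letter ensemble $p$ put
\[
b_p(q)=\frac1k\chi(p;W_q^{\otimes k}),\qquad
e_p(r)=\frac1k\chi\bigl(p;(V^r)^{\otimes k}\bigr)
=\frac1k\sum_{t^k}r^k(t^k)\chi(p;V_{t^k}).
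\]
Both lie in $[0,\log d]$. For $\Q,\R\subset\PT$ define
\[
K(\Q,\R)=\sup_p\Bigl(\inf_{q\in\Q}b_p(q)-\sup_{r\in\R}e_p(r)\Bigr),
\]
where $p$ ranges over the ensembles of all lengths. The infimum over the empty
set is $+\infty$, and the supremum over the empty set is $0$.
\end{definition}

Let $\dist(q,r)$ be the supremum of $|b_p(q)-b_p(r)|$ and $|e_p(q)-e_p(r)|$
over all ensembles. A \emph{$\tau$-rounding} is a map $t\mapsto\hat t$ from
$\theta$ to a finite subset $\theta_0$ such that
$\|W_t(x)-W_{\hat t}(x)\|_1\le\tau$ and $\|V_t(x)-V_{\hat t}(x)\|_1\le\tau$
for all $t$ and $x$. One exists for every $\tau>0$, because the set of channel
pairs is totally bounded. We write $\hat q$ for the image of $q$.

\begin{lemma}\label{cont}
Let $\tau\le1/2$ and $\omega(\tau)=8\tau\log d+4h(\tau)$.
\begin{itemize}
\item[a)] If channels $N_i,N_i'$ with output dimension at most $d$ satisfy
$\|N_i(x)-N_i'(x)\|_1\le\tau$ for all $x$ and $i\le k$, then
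$|\chi(p;\bigotimes_iN_i)-\chi(p;\bigotimes_iN_i')|\le k\omega(\tau)$.
\item[b)] We have $\dist(q,\hat q)\le\omega(\tau)$. If $\|q-r\|_1\le\tau$,
then $\dist(q,r)\le\omega(\tau)$.
\item[c)] $\PT$ is totally bounded under $\dist$. The type of $n$ independent
samples from $q$ tends to $q$ in probability under $\dist$, uniformly in $q$.
\end{itemize}
\end{lemma}

\begin{proof}
As in \cite{LS}, we replace one factor at a time. If $B$ is its output and
$B'$ the other outputs, the Holevo quantity is $I(U;B')+S(B|B')-S(B|B'U)$. The
first term does not change, and (F4) gives a). An arbitrary replacement
changes the quantity by at most $2\log d$. Part b) follows from a), except for
$e_p$ in the second claim. There we couple $q$ and $r$ so that they disagree
with probability at most $\tau/2$ at each position. By b), part c) reduces to
the simplex $\mathsf P(\theta_0)$ with the $\ell_1$ distance, where it is
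clear.
\end{proof}

\begin{lemma}[Time sharing]\label{share}
For finitely many ensembles $p_i$ of equal length and a probability vector
$(\mu_i)$,
\[
K(\Q,\R)\ge\inf_{q\in\Q}\sum_i\mu_ib_{p_i}(q)-\sup_{r\in\R}\sum_i\mu_ie_{p_i}(r).
\]
\end{lemma}

\begin{proof}
If $\mu_i=k_i/k$ is rational, take the product of $k_i$ independent copies of
each $p_i$ and use the additivity of $\chi$. The general case follows because
$b$ and $e$ are bounded.
\end{proof}

\section{Codes for Prescribed Sets of State Distributions}\label{direct}

The proof of the following theorem combines the usual random wiretap code
\cite{CWY,De} with a random permutation \cite{Ahl,BCDN,WNB}.

\begin{theorem}\label{coding}
Let $\Q,\R\subset\PT$ and $0<R<K(\Q,\R)$. There is $c>0$ such that for all
large $n$ some common randomness assisted $(n,\lceil2^{nR}\rceil)$ code $\C$
satisfies
\begin{align*}
\E P_e(\C,W_{t^n})&\le2^{-cn}\quad\text{whenever the type of $t^n$ lies in }\Q,\\
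\E\Delta(\C,V_{t^n})&\le2^{-cn}\quad\text{whenever the type of $t^n$ lies in }\R.
\end{align*}
\end{theorem}

\begin{proof}
If $\Q$ is empty, a constant encoder will do. Otherwise choose a $k$-letter
ensemble $p$ and $\ell,\eta>0$ with
\[
b_p\ge R+\ell+6\eta\ \text{ on }\Q,\qquad e_p\le\ell-6\eta\ \text{ on }\R.
\]
Fix a $\tau$-rounding with $(1+2d)\tau\le1/2$ and $\omega((1+2d)\tau)\le\eta$.
One more upper bound on $\tau$ is imposed in step iii).

\step{i) The encoder}
Put $m=\lfloor n/k\rfloor$, $J=\lceil2^{nR}\rceil$, and
$L=\lceil2^{n\ell}\rceil$. The common randomness consists of a uniform
permutation $\pi$ and of independent words $u_{jl}\in\mathsf U^m$ for $j\le J$
and $l\le L$. Their letters are drawn independently from the marginal of $p$.
The permutation arranges the positions into $m$ ordered blocks of length $k$
and fewer than $k$ leftover positions. To send $j$, the sender picks $l$
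uniformly. He fills block $i$ according to $p(\cdot|u)$, where $u$ is the
$i$th letter of $u_{jl}$. The leftover positions carry a fixed letter.

\step{ii) Typical projectors}
Let $G_1,\dots,G_m$ be channels on $\mathsf U$ with output dimension at most
$d^k$, and let $u$ be a random word as above. Put
\[
G(u)=\bigotimes_iG_i(u_i),\quad\bar G=\E G(u),\quad
h_1=\E S(G(u)),\quad h_0=S(\bar G),\quad\chi_G=h_0-h_1 .
\]
Let $\Pi_u$ be the spectral projector of $G(u)$ for the interval
$[2^{-h_1-m\eta},2^{-h_1+m\eta}]$. Let $\Lambda$ be that of $\bar G$ for
$[2^{-h_0-m\eta},2^{-h_0+m\eta}]$. In both cases the negative logarithm of the
measured eigenvalue is a sum of $m$ independent variables $Y\ge0$ with
$\E2^{Y/2}\le d^{k/2}$. The Chernoff bound gives
\[
\E\tr G(u)\Pi_u\ge1-\xi,\qquad\E\tr G(u)\Lambda\ge1-\xi,\qquad\xi=2^{1-c_0m},
\]
where $c_0>0$ depends only on $d^k$ and $\eta$. Moreover,
\begin{equation}\label{typetwo}
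\E\,\Lambda\Pi_u\Lambda\le2^{h_1+m\eta}\Lambda\bar G\Lambda
\le2^{-\chi_G+2m\eta}I .
\end{equation}

\step{iii) Reliability}
For $s\in\theta_0$ put $W'_s(x)=(W_s(x)+\tau I)/(1+\tau\dim H)$. Then
\begin{equation}\label{dom}
W_t(x)\le(1+\tau d)\,W'_{\hat t}(x).
\end{equation}
Let $\Q'$ be the set of types of the rounded sequences $\hat t^n$, where $t^n$
has its type in $\Q$. It has at most $(n+1)^{|\theta_0|}$ elements. For
$q\in\Q'$, the channel $W'_q$ is within $(1+2d)\tau$ in trace norm of some
$W_{q_0}$ with $q_0\in\Q$. By Lemma \ref{cont}, the choice
$G_i=(W'_q)^{\otimes k}\circ p$ therefore has $\chi_G\ge mk(R+\ell+5\eta)$.
Let $T_q(u)=\Lambda\Pi_u\Lambda$ for this choice. Combine the $T_q(u)$,
$q\in\Q'$, into one operator $T(u)$ by (F2) with $\lambda=2^{-n\eta}$.

The receiver arranges his outputs into the blocks, applies the square-root
measurement of the operators $T(u_{jl})$, and outputs $j$. Consider the code
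with $\pi$ the identity on the memoryless channel $W'_q$, $q\in\Q'$. By
(F1)--(F3) and \eqref{typetwo}, its expected error is at most
\[
2(\lambda+3\sqrt\xi)
+4JL\,(n+1)^{|\theta_0|}\lambda^{-1}\,2^{-mk(R+\ell+5\eta)+2m\eta}.
\]
For large $n$ this is at most $2^{-c_1n}$, where $c_1>0$ does not depend on
$\tau$. If the type of $t^n$ lies in $\Q$, then \eqref{dom} and (F5) give
\[
\E P_e(\C,W_{t^n})\le(1+\tau d)^n(n+1)^{|\theta_0|}2^{-c_1n}.
\]
This is exponentially small once $\log(1+\tau d)\le c_1/2$.

\step{iv) Secrecy}
Let $t^n$ have type $r\in\R$. Given $\pi$, let $G_i=V_{t^{(i)}}\circ p$, where
$t^{(i)}$ lists the states in block $i$. The leftover positions only add a
fixed tensor factor to the output. Rounding $t^n$ changes $\chi_G$ by at most
$n\eta$. If the states were drawn independently from $\hat r$, then $\chi_G$
would be a sum of $m$ independent terms in $[0,k\log d]$, each with mean
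$ke_p(\hat r)\le k(\ell-5\eta)$. Hoeffding's inequality and (F5) now show that
\[
\chi_G\le n(\ell-3\eta),
\]
except with a probability over $\pi$ that is exponentially small, uniformly in
$t^n$.

Fix $\pi$ with this property and put
$G'(u)=\Lambda\Pi_uG(u)\Pi_u\Lambda$. Then $\tr G'(u)^2\le2^{-h_1+m\eta}$ and
$\tr\Lambda\le2^{h_0+m\eta}$. On the range of $\Lambda$ we have
$\|X\|_1\le\sqrt{\tr\Lambda}\,\|X\|_2$. Using (F1) twice and the independence
of the words, we obtain for each $j$
\[
\E\Bigl\|\frac1L\sum_lG(u_{jl})-\bar G\Bigr\|_1
\le8\sqrt\xi+\Bigl(\frac{\tr\Lambda\cdot\E\tr G'(u)^2}{L}\Bigr)^{1/2}
\le8\sqrt\xi+2^{-n\eta/2}.
\]
Since $\bar G$ does not depend on $j$, this bounds the expected leakage.
\end{proof}

\section{Secrecy Capacity for Every Error and Leakage}\label{capacity}

If some error and leakage are tolerated, the legitimate users can decide at
random against which state distributions they protect themselves. Our main
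result says that nothing else helps.

\begin{definition}
An \textbf{$(\epsilon,\delta)$-cover} is a random pair $(\Q,\R)$ of subsets of
$\PT$, taking finitely many values, such that
\[
\Pr(q\notin\Q)\le\epsilon\quad\text{and}\quad\Pr(r\notin\R)\le\delta
\qquad\text{for all }q,r\in\PT .
\]
Its \textbf{value} is the minimum of $K(\Q,\R)$ over the pairs of positive
probability.
\end{definition}

\begin{theorem}\label{main}
For every arbitrarily varying classical-quantum wiretap channel and all
$\epsilon,\delta\in[0,1)$, the capacity $C(\epsilon,\delta)$ is the supremum
of the values of the $(\epsilon,\delta)$-covers.
\end{theorem}

\begin{proof}
\step{i) Achievability}
Let $R>0$ be smaller than the value of a cover. Draw $(\Q,\R)$ with the common
randomness and use the code of Theorem \ref{coding} for this pair. If $t^n$
has type $q$, the expected error is at most $\Pr(q\notin\Q)+o(1)$ and the
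expected leakage is at most $\Pr(q\notin\R)+o(1)$, uniformly in $t^n$.

\step{ii) Converse}
We need one partition of a code that suits several channels at once.

\begin{lemma}[Stabilization]\label{stab}
Let $\mathcal N$ be a finite set of channels on $\A$ and let $0<\eta<1$. There
is a sequence $\nu_n\to0$ with the following property. Take any stochastic
encoder of length $n$ with $J$ messages. Let $M$ be the uniform message and
$X$ the channel input. Then there is a function $c=c(M,X)$ such that the
conditional distributions $p^c$ of $(M,X)$ given $c$, regarded as $n$-letter
ensembles, satisfy
\begin{align}
\Pr\bigl(\chi(p^c;N^{\otimes n})<\log J-8n\eta\bigr)
&\le P_e(\C,N^{\otimes n})+\nu_n,\label{stabB}\\
\Pr\bigl(\chi(p^c;N^{\otimes n})>7n\eta\bigr)
&\le\Delta(\C,N^{\otimes n})+\nu_n\label{stabE}
\end{align}
for every $N\in\mathcal N$ and every code $\C$ with this encoder.
\end{lemma}

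\begin{proof}
Let $D$ be the largest output dimension in $\mathcal N$. Put
$\kappa=(2^\eta-1)/D$ and $\Phi(Y)=Y+\kappa\tr(Y)I$. For a state $\sigma$ of
$n$ outputs let $\tilde\sigma=\Phi^{\otimes n}(\sigma)$. Then
\begin{equation}\label{smooth}
\tilde\sigma\ge\sigma,\qquad\tilde\sigma\ge\kappa^nI,\qquad
\tr\tilde\sigma\le2^{n\eta}.
\end{equation}

\step{a) The observable $O=-\log\tilde\sigma$ is concentrated in every product state}
Fix a position $i$. We have $\tilde\sigma=Y+\kappa Z$, where $Y\ge0$ arises
from $\sigma$ by applying $\Phi$ at the other positions, and
$Z=I_i\otimes\tr_iY>0$. Averaging over the Weyl operators at position $i$
shows that $Y\le DZ$. Thus $\kappa Z\le\tilde\sigma\le(D+\kappa)Z$. By
operator monotonicity, $O_i=-\log(\kappa Z)$ satisfies
\[
\|O-O_i\|_\infty\le w:=\log(1+D/\kappa),
\]
and $O_i$ acts trivially at position $i$. Purify a product state to
$\psi=\bigotimes_i\psi_i$, and let $P_i$ project the $i$th factor onto
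$\psi_i$. The $P_i$ commute, their product projects onto $\psi$, and
$(I-P_i)O_i\psi=0$. Hence the variance of $O$ is
\[
\Bigl\|\Bigl(I-\prod_iP_i\Bigr)O\psi\Bigr\|^2
\le\sum_i\|(I-P_i)(O-O_i)\psi\|^2\le nw^2 .
\]
So $O$ deviates from its mean by more than $n\eta$ with probability at most
$\xi:=w^2/(n\eta^2)$.

\step{b) The partition}
For $N\in\mathcal N$ put $\sigma_x=N^{\otimes n}(x)$,
$\rho_j=\sum_xE(x|j)\sigma_x$, and $\rho=\frac1J\sum_j\rho_j$. Round the two
numbers
\begin{equation}\label{means}
-\tr\sigma_x\log\tilde\rho_j\qquad\text{and}\qquad-\tr\sigma_x\log\tilde\rho
\end{equation}
down to multiples of $n\eta$, and call the results $\alpha$ and $\beta$. Let
$c(j,x)$ be the list of the pairs $(\alpha,\beta)$ for all $N\in\mathcal N$.
By \eqref{smooth} the numbers \eqref{means} lie in
$[-n\eta,n\log(1/\kappa)]$. So $c$ takes at most $B$ values, where $B$ depends
only on $\mathcal N$ and $\eta$. From now on $N$ is fixed.

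\step{c) The Holevo quantity of a cell}
If $\varphi$ is a state, $v>0$, and $\tilde\sigma\ge v\varphi$, then
nonnegativity of the relative entropy and operator monotonicity give
\[
S(\varphi)-n\eta\le-\tr\varphi\log\tilde\sigma\le S(\varphi)+\log(1/v).
\]
Apply this to the output state given $c$, with $\tilde\sigma=\tilde\rho$ and
$v=\Pr(c)$. Apply it also to the output state given $c$ and $j$, with
$\tilde\sigma=\tilde\rho_j$ and $v=\Pr(c|j)$. By Jensen's inequality,
\[
\sum_jp^c(j)\log\frac1{\Pr(c|j)}\le\log\frac1{\Pr(c)} .
\]
Given $c$, the mean of the second number in \eqref{means} minus the first is
therefore within $n\eta+\log(1/\Pr(c))$ of $\chi(p^c;N^{\otimes n})$. It is
also within $n\eta$ of $\beta-\alpha$. Hence
\begin{equation}\label{cell}
|\chi(p^c;N^{\otimes n})-(\beta-\alpha)|\le3n\eta
\qquad\text{if }\Pr(c)\ge2^{-n\eta}.
\end{equation}
The remaining cells have total probability at most $B2^{-n\eta}$.

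\step{d) Error}
Let $\Pi_j^\alpha$ be the spectral projector of $-\log\tilde\rho_j$ for
$[\alpha-n\eta,\alpha+2n\eta]$. Let $\Lambda^\beta$ be that of
$-\log\tilde\rho$ for $[\beta-n\eta,\beta+2n\eta]$. If $(j,x)$ has the pair
$(\alpha,\beta)$, then by a) both projectors have probability at least $1-\xi$
in $\sigma_x$. By \eqref{smooth},
\[
\Pi_j^\alpha\rho_j\Pi_j^\alpha\le2^{-\alpha+n\eta}I,\qquad
\tr\Lambda^\beta\le2^{\beta+3n\eta}.
\]
Use (F1) to replace $\sigma_x$ by
$\Lambda^\beta\Pi_j^\alpha\sigma_x\Pi_j^\alpha\Lambda^\beta$. The probability
that a given pair $(\alpha,\beta)$ occurs and the message is decoded correctly
is then at most
\[
4\sqrt\xi\,\Pr(\alpha,\beta)
+\frac1J\sum_j\tr\bigl(D_j\Lambda^\beta\Pi_j^\alpha\rho_j\Pi_j^\alpha\Lambda^\beta\bigr)
\le4\sqrt\xi\,\Pr(\alpha,\beta)+\frac{2^{\beta-\alpha+4n\eta}}J .
\]
Summing over the pairs with $\beta-\alpha<\log J-5n\eta$ gives
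\[
\Pr(\beta-\alpha<\log J-5n\eta)\le P_e(\C,N^{\otimes n})+4\sqrt\xi+B2^{-n\eta}.
\]
With \eqref{cell} this proves \eqref{stabB}.

\step{e) Leakage}
For every pair with $\beta-\alpha>4n\eta$ we have
\[
\frac1J\sum_j\Lambda^\beta\Pi_j^\alpha\Lambda^\beta
\le2^{\alpha+2n\eta}\Lambda^\beta\tilde\rho\Lambda^\beta
\le2^{\alpha-\beta+3n\eta}I\le2^{-n\eta}I .
\]
For each $j$, combine the operators $\Lambda^\beta\Pi_j^\alpha\Lambda^\beta$
of all these pairs into one operator $T_j$, using (F2) with
$\lambda=2^{-n\eta/2}$. Then $\frac1J\sum_j\tr\sigma T_j\le B\lambda$ for
every state $\sigma$, whereas (F1) gives
\[
\frac1J\sum_j\tr\rho_jT_j\ge\Pr(\beta-\alpha>4n\eta)-3\sqrt\xi-\lambda .
\]
Since $\tr T_j(\rho_j-\sigma)\le\frac12\|\rho_j-\sigma\|_1$, we obtain
\[
\Pr(\beta-\alpha>4n\eta)\le\Delta(\C,N^{\otimes n})+3\sqrt\xi+(B+1)\lambda .
\]
With \eqref{cell} this proves \eqref{stabE}.
\end{proof}

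We return to the converse. Let $R$ be $(\epsilon,\delta)$-achievable with
codes $\C_n$, and let $0<\eta<1$. By Lemma \ref{cont} there is a map
$q\mapsto q^*$ from $\PT$ to a finite subset with $\dist(q,q^*)\le\eta$. Let
$\mathcal N$ consist of the channels $W_{q^*}$ and $V^{q^*}$. Every code
satisfies
\begin{equation}\label{iid}
\begin{split}
P_e(\C,W_q^{\otimes n})&=\sum_{t^n}q^n(t^n)P_e(\C,W_{t^n}),\\
\Delta\bigl(\C,(V^r)^{\otimes n}\bigr)&\le\sum_{t^n}r^n(t^n)\Delta(\C,V_{t^n}).
\end{split}
\end{equation}
Apply Lemma \ref{stab} to each value of $\C_n$. Draw first the code and then
the cell $c$, and set
\[
\Q=\Bigl\{q:b_{p^c}(q^*)\ge\tfrac1n\log J_n-8\eta\Bigr\},\qquad
\R=\bigl\{r:e_{p^c}(r^*)\le7\eta\bigr\}.
\]
The ensemble $p^c$ shows that
$K(\Q,\R)\ge\frac1n\log J_n-17\eta$, which is at least $R-18\eta$ for large
$n$. By \eqref{stabB}, \eqref{stabE}, and \eqref{iid},
\[
\Pr(q\notin\Q)\le\epsilon+o(1),\qquad\Pr(r\notin\R)\le\delta+o(1).
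\]
Both $\Q$ and $\R$ are unions of fibres of $q\mapsto q^*$. So the pair takes
its values in a finite set that does not depend on $n$, and its distribution
converges along a subsequence. The limit is an $(\epsilon,\delta)$-cover of
value at least $R-18\eta$. As $\eta$ was arbitrary, the converse follows.
\end{proof}

\begin{corollary}\label{zero}
For every set $\theta$,
\[
C_s=C(0,0)=K(\PT,\PT)=\sup_k\frac1k\sup_p\Bigl(\inf_q\chi(p;W_q^{\otimes k})
-\sup_r\sum_{t^k}r^k(t^k)\chi(p;V_{t^k})\Bigr).
\]
\end{corollary}

\begin{proof}
The only $(0,0)$-cover is the constant pair $(\PT,\PT)$. The left inequality
in \eqref{compare} gives $C_s\le C(0,0)$. The codes of Theorem \ref{coding}
have exponentially small expected leakage, so the right inequality gives
$C_s\ge K(\PT,\PT)$.
\end{proof}

\section{Investigation of the Worst Memoryless Channel}\label{worst}

The private capacity of the memoryless wiretap channel $(W_q,V^r)$ is
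$C_\infty(q,r)=K(\{q\},\{r\})$ \cite{CWY,De}. Its one-letter private
information $C_1(q,r)$ is the supremum of $b_p(q)-e_p(r)$ over the one-letter
ensembles. We put
\[
\underline C=\inf_{q,r\in\PT}C_1(q,r),\qquad
\overline C=\inf_{q,r\in\PT}C_\infty(q,r).
\]

\begin{theorem}\label{sandwich}
Every arbitrarily varying classical-quantum wiretap channel has the following
properties, for $\epsilon,\delta\in[0,1)$.
\begin{itemize}
\item[1)] If $\epsilon+\delta<1$, then
$\underline C\le C_s\le C(\epsilon,\delta)\le\overline C$.
\item[2)] If $\epsilon+\delta\ge1$, then
$C(\epsilon,\delta)=\inf_q\max_p\chi(p;W_q)$, with $p$ a one-letter ensemble.
\item[3)] $C_s>0$ if and only if $\overline C>0$.
\end{itemize}
\end{theorem}

\begin{proof}
1) Fix $q$ and $r$. In any $(\epsilon,\delta)$-cover, the event that $q\in\Q$
and $r\in\R$ has probability at least $1-\epsilon-\delta>0$. On this event
$K(\Q,\R)\le C_\infty(q,r)$. Theorem \ref{main} gives the upper bound.

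For the lower bound fix $\eta>0$ and a $\tau$-rounding with
$\omega(\tau)\le\eta$. For a one-letter ensemble $p$, the function
\[
f_p(q,r)=\chi(p;W_q)-\sum_tr(t)\chi(p;V_t)
\]
is continuous on $\mathsf P(\theta_0)^2$. It is convex there: the first term
is convex by joint convexity of the relative entropy, and the second is
linear. At every point some $f_p$ exceeds $\underline C-\eta$. By compactness,
finitely many ensembles $p_i$ suffice for all points. The minimax theorem
\cite{Sion} says that maximum and minimum may be exchanged for a continuous
concave-convex function on a product of compact convex sets. Thus
\[
\max_\mu\min_{q,r}\sum_i\mu_if_{p_i}(q,r)
=\min_{q,r}\max_if_{p_i}(q,r)\ge\underline C-\eta ,
\]
where $\mu$ is a probability vector and $q,r\in\mathsf P(\theta_0)$. Passing
to all $q,r\in\PT$ costs at most $2\eta$ by Lemma \ref{cont}. Lemma
\ref{share} gives $K(\PT,\PT)\ge\underline C-3\eta$, and Corollary \ref{zero}
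finishes the proof.

2) Since $\epsilon<1$, every cover has for each $q$ a pair with $q\in\Q$. Its
value is thus at most $K(\{q\},\emptyset)$. This equals $\max_p\chi(p;W_q)$ by
data processing and subadditivity of the entropy. Conversely, take
$(\emptyset,\PT)$ with probability $\epsilon$ and $(\PT,\emptyset)$ with
probability $1-\epsilon\le\delta$. This cover has value $K(\PT,\emptyset)$.
The argument in 1), without the terms $\chi(p;V_t)$, shows that this is at
least $\inf_q\max_p\chi(p;W_q)$.

3) One direction follows from 1). For the other let $\overline C>0$, and put
$R=\overline C/2$ and $\eta=\overline C/10$. Partition $\PT$ into nonempty
sets $\Q_1,\dots,\Q_a$ of diameter at most $\eta$ under $\dist$. Let $\Q_i^+$
be the $\eta$-neighbourhood of $\Q_i$. Then
$K(\Q_i^+,\Q_j^+)\ge\overline C-4\eta>R$. Let $\C_{ij}$ be the code of Theorem
\ref{coding} for this pair, with $J=\lceil2^{nR}\rceil$ messages. By Lemma
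\ref{cont} c) and \eqref{iid}, it has expected error $o(1)$ on
$W_q^{\otimes n}$ for $q\in\Q_i$, and expected leakage $o(1)$ on
$(V^r)^{\otimes n}$ for $r\in\Q_j$. Both bounds are uniform.

Let $U$ be uniform on $\mathbb Z_J$. Independently for each $i$, choose
$(M_{i1},\dots,M_{ia})$ uniformly subject to $\sum_jM_{ij}=U$. Send $M_{ij}$
with $\C_{ij}$ in a block of its own. This defines a random ensemble $p$ of
length $a^2n$.

If $q\in\Q_i$, the receiver recovers $U$ from the blocks of row $i$. Fano's
inequality gives $\E b_p(q)\ge R/a^2-o(1)$. If $r\in\Q_j$, the wiretapper's
outputs in the blocks of column $j$ can be replaced by states that do not
depend on the messages, at an expected cost $o(1)$ in trace distance. The
shares outside column $j$ are jointly independent of $U$, so \eqref{compare}
gives $\E e_p(r)=o(1)$. Lemma \ref{share} now yields $C_s\ge R/a^2>0$.
\end{proof}

We call the channel \emph{classical} if all $W_t(x)$ are diagonal in one basis
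and all $V_t(x)$ are diagonal in one basis.

\begin{corollary}\label{classical}
For every classical arbitrarily varying wiretap channel and all
$\epsilon+\delta<1$,
\[
C(\epsilon,\delta)=C_s=\inf_{q,r\in\PT}\ \max_{U\to X}
\Bigl(I(U;Y_q)-\sum_tr(t)I(U;Z_t)\Bigr).
\]
For finite $\theta$ the infimum is attained.
\end{corollary}

\begin{proof}
We recall the argument of \cite{CK}. For a product of two classical wiretap
channels,
\begin{equation}\label{sum}
\begin{split}
I(U;Y_1Y_2)-I(U;Z_1Z_2)={}&\bigl[I(U;Y_1|Z_2)-I(U;Z_1|Z_2)\bigr]\\
&+\bigl[I(U;Y_2|Y_1)-I(U;Z_2|Y_1)\bigr].
\end{split}
\end{equation}
Each bracket is an average of one-letter expressions for one of the two
factors. So the one-letter private information is additive, and
$C_\infty=C_1$. Hence $\underline C=\overline C$ in Theorem \ref{sandwich}.
As usual $|\mathsf U|\le|\A|$ suffices, so the inner maximum exists. The
function $C_1$ is continuous by Lemma \ref{cont}.
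\end{proof}

\begin{remark}
The same proof gives $C(\epsilon,\delta)=\underline C$ for
$\epsilon+\delta<1$ for every classical-quantum family with $C_\infty=C_1$.
For finite $\theta$, the secrecy capacity without common randomness is zero if
$\{W_t\}$ is symmetrizable, and is $C_s$ otherwise \cite{BCDN1,NWB}. So this
capacity also has a single-letter description for all classical channels.
\end{remark}

\begin{corollary}\label{additive}
For two classical arbitrarily varying wiretap channels, $C_s$ of the product
$\{(W_t\otimes W'_{t'},V_t\otimes V'_{t'}):(t,t')\in\theta\times\theta'\}$ is
the sum of the two capacities. In particular, $C_s$ cannot be super-activated.
\end{corollary}

\begin{proof}
Independent codes used in parallel achieve the sum, because errors and
leakages add at worst. For the upper bound, restrict the infimum in Corollary
\ref{classical} to product distributions and use \eqref{sum}.
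\end{proof}

For quantum outputs $\underline C<C_s$ is possible already with a single state
\cite{TBR}. The natural guess is therefore $C_s=\overline C$. It would reduce
the problem completely to memoryless channels, and it would imply the strong
converse. Both the guess and the strong converse are false.

\begin{theorem}\label{example}
There is an arbitrarily varying classical-quantum wiretap channel with
$\theta=\{1,2\}$ and $W_1=W_2$ such that $\overline C=1$ and, for
$\epsilon,\delta\in[0,1)$,
\[
C(\epsilon,\delta)=
\begin{cases}
1/2&\text{if }\epsilon+2\delta<1,\\
1&\text{if }\epsilon+\delta<1\le\epsilon+2\delta,\\
12&\text{if }\epsilon+\delta\ge1.
\end{cases}
\]
\end{theorem}

\begin{proof}
Let $\mathsf Y$ be the set of the six eigenprojectors of the Pauli matrices.
It is closed under complex conjugation $\psi\mapsto\bar\psi$. An input letter
is a triple $(c,z,\Psi)$, where $c\in\{1,2\}$, $z\in\{0,1\}$, and $\Psi$ is a
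tensor product of ten elements of $\mathsf Y$. Write $[z]=|z\rangle\langle z|$
for classical registers. Let $z_t=z$ if $c=t$, and let $z_t$ be an erasure
symbol otherwise. Define $W_1=W_2=W$ and
\begin{align*}
W(c,z,\Psi)&=[c]\otimes[z]\otimes\Psi,\\
V_1(c,z,\Psi)&=[c]\otimes[z_1]\otimes\Psi,\\
V_2(c,z,\Psi)&=[c]\otimes[z_2]\otimes\bar\Psi .
\end{align*}
Here $b_p$ does not depend on $q$. We write $1_t$ for the point mass at $t$.

\step{i) The constant state sequences}
Let $p$ be a $k$-letter ensemble. Let $k_1$ and $k_2$ be the expected numbers
of positions with $c=1$ and $c=2$. The output of $V_1^{\otimes k}$ arises from
that of $W^{\otimes k}$ by erasing the bits $z$ at the positions with $c=2$.
These bits are classical, and their positions are part of the remaining
output. By the chain rule, $k(b_p-e_p(1_1))\le k_2$.

Conjugating the whole output of $V_2^{\otimes k}$ changes no spectrum, and
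hence no Holevo quantity. After that the same argument gives
$k(b_p-e_p(1_2))\le k_1$. Since $k_1+k_2=k$, we obtain $\overline C\le1$ and
\begin{equation}\label{half}
K(\Q,\R)\le1/2\qquad\text{if }\Q\ne\emptyset\text{ and }1_1,1_2\in\R .
\end{equation}

\step{ii) Mixed state sequences}
For $\psi$ uniform on $\mathsf Y$, and with the Pauli matrices
$\mathrm X,\mathrm Y,\mathrm Z$,
\begin{align*}
\E\,\psi\otimes\psi&=\tfrac14I+\tfrac1{12}
(\mathrm X\otimes\mathrm X+\mathrm Y\otimes\mathrm Y+\mathrm Z\otimes\mathrm Z),\\
\E\,\psi\otimes\bar\psi&=\tfrac14I+\tfrac1{12}
(\mathrm X\otimes\mathrm X-\mathrm Y\otimes\mathrm Y+\mathrm Z\otimes\mathrm Z).
\end{align*}
The spectra are $(\frac13,\frac13,\frac13,0)$ and
$(\frac12,\frac16,\frac16,\frac16)$. The entropy of the second state exceeds
that of the first by $g=1-\frac12\log3$. Since $3^5<2^8$, we have $10g>2$.

For $c\in\{1,2\}$ let $p_c$ be the two-letter ensemble that sends
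$(c,z,\Psi)$ and $(c,z',\bar\Psi)$, where $U=(z,z',\Psi)$ is uniform. All
output states given $U$ and the channel states are pure. The receiver holds
both bits and ten pairs of the form $\psi\otimes\bar\psi$. The wiretapper sees
each bit with probability $r(c)$. His ten pairs have the form
$\psi\otimes\bar\psi$ if the two channel states agree, and the form
$\psi\otimes\psi$ if they differ. Hence
\[
b_{p_c}-e_{p_c}(r)=1-r(c)+10g\,r(1)r(2).
\]
On $\R_c=\{r:r(c)\le1/2\}$ the last term is at least $r(c)$, so
\begin{equation}\label{one}
K(\PT,\R_c)\ge1 .
\end{equation}
The sets $\R_1$ and $\R_2$ cover $\PT$, and therefore $\overline C=1$. Equal
time sharing between $p_1$ and $p_2$ gives $C_s\ge1/2$ by Lemma \ref{share}.

\step{iii) The three ranges}
Let $\epsilon+2\delta<1$. By the union bound, every $(\epsilon,\delta)$-cover
has a pair as in \eqref{half}. So $C(\epsilon,\delta)=1/2$.

Let $\epsilon+\delta<1\le\epsilon+2\delta$. Take $(\emptyset,\PT)$ with
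probability $\epsilon$, and each of $(\PT,\R_1)$ and $(\PT,\R_2)$ with
probability $(1-\epsilon)/2\le\delta$. This is a cover, and its value is at
least $1$ by \eqref{one}. Theorem \ref{sandwich}, 1) gives equality.

Finally, $W$ has output dimension $2^{12}$ and its outputs include an
orthonormal basis. Theorem \ref{sandwich}, 2) gives the last case.
\end{proof}

\begin{remark}
Corollary \ref{additive} also fails for quantum outputs, by the mechanism of
\cite{GHE}. The memoryless wiretap channels $\psi\mapsto(\psi,\psi)$ and
$\psi\mapsto(\psi,\bar\psi)$ on $\mathsf Y$ both have $C_s=0$. Sending $\psi$
through the first and $\bar\psi$ through the second achieves the rate $g>0$.
\end{remark}

\section{Conclusion}

We have determined the common randomness assisted secrecy capacity of
arbitrarily varying classical-quantum wiretap channels for all errors and
leakages below one and for all state sets. For classical outputs and
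$\epsilon+\delta<1$, it is the secrecy capacity of the worst memoryless
channel $(W_q,V^r)$. It is thus given by a single-letter formula, is additive,
and obeys the strong converse.

For quantum outputs the worst memoryless channel decides positivity and gives
an upper bound, which can be too large by a factor of two. In our example the
jammer gains by tossing a coin once and then keeping the state fixed. We do
not know whether the ratio $\overline C/C_s$ can be arbitrarily large, nor
whether $C_s=\overline C$ holds when only one of the two outputs is quantum.

\end{document}
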